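\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Fb}{\mathbb F}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Tb}{\mathbb T}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ib}{\mathbb I}
\newcommand{\mG}{\mathfrak m}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

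\begin{document}

\title[Residual equidistribution of modular symbols]{Residual Equidistribution of Modular Symbols for all but $X^{o(1)}$ Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur and Rubin conjectured that the modular symbols of an elliptic curve at the fractions with denominator $M$ become equidistributed modulo $p$ as $M\to\infty$. Lee and Sun proved this after averaging over the denominator. We prove it without the average, for all $M\le X$ outside a set of size $X^{o(1)}$. The result is uniform over sub-intervals, and holds for every modular symbol with values in a finite abelian group generated by its periods. The proof rests on a uniform spectral gap for products of Hecke translates of a noncongruence character.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of results}

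A statistic of rational numbers can be studied on either of the sets
$$\Sigma_M:=\Big\{\frac aM\,\Big|\,1\le a<M,\ (a,M)=1\Big\},\qquad \Omega_M:=\bigcup_{n\le M}\Sigma_n,$$
each with its uniform probability. The arithmetic conjectures concern $\Sigma_M$, while spectral and dynamical methods naturally lead to $\Omega_M$. Building on Baladi--Vall\'ee \cite{bv}, Lee--Sun \cite{ls} proved two laws on $\Omega_M$ for a class of statistics containing the modular symbols: a Gaussian law and equidistribution in residue classes. For modular symbols, the first law is due to Petridis--Risager \cite{pr}, and Constantinescu--Nordentoft \cite{cn} gave another proof of the second.

The Gaussian law on $\Sigma_M$ has recently been established by Kim--Lee \cite{kl}. Their proof discards a short middle part of the continued fraction. This cannot be done for a residue class, which depends on every digit. For the residual law on $\Sigma_M$, certain Eisenstein cases are treated in \cite{cn}. He--Yan \cite{hy} show that every admissible residue occurs when $M$ is a high power of a fixed prime, and leave equidistribution as a conjecture.

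In this paper, we prove the residual law on $\Sigma_M$ for all but $X^{o(1)}$ denominators $M\le X$.

\subsection{Symbols with values in an abelian group}

Fix $N\ge3$ and an abelian group $\Bbbk$.

\begin{defn}
A \emph{symbol} for $\Gamma_1(N)$ is a map $\mG:\Pb^1(\Qb)\to\Bbbk$ such that $\mG(\gamma r)-\mG(r)$ is independent of $r$ for each $\gamma\in\Gamma_1(N)$. The resulting homomorphism $\Gamma_1(N)\to\Bbbk$ is the \emph{period map} of $\mG$.
\end{defn}

The period map kills every element that fixes a cusp. In particular, $\mG(r+1)=\mG(r)$. When $\Bbbk$ is finite, we set
$$\Delta_\mG(M):=\sup_J\,\max_{x\in\Bbbk}\,\Big|\,\Pb[\,r\in J,\ \mG(r)=x\,|\,\Sigma_M]-\frac{|J|}{|\Bbbk|}\,\Big|,$$
where $J$ runs over the open sub-intervals of $(0,1)$. We write $\Ib_J$ for the indicator of $J+\Zb$ and $\Tb$ for the unit circle.

\subsection{Main results}

\begin{thmL}\label{thm:res}
Let $\Bbbk$ be finite and let $\mG$ be a $\Bbbk$-valued symbol for $\Gamma_1(N)$ with surjective period map. There exists $C>0$ such that for all $X\ge16$ and $0<\eta\le1$,
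$$\#\{2\le M\le X\,|\,\Delta_\mG(M)\ge\eta\}\le X^{C\log(2/\eta)/\log\log X}.$$
In particular:
\begin{enumerate}
\item There is a set of integers, with $X^{o(1)}$ elements up to $X$, outside which $\Delta_\mG(M)\to0$.
\item For each $\varepsilon>0$, we have $\Delta_\mG(M)\le2(\log X)^{-\varepsilon/C}$ for all $M\le X$ with at most $X^\varepsilon$ exceptions.
\end{enumerate}
\end{thmL}

Thus the residual law holds for almost every member of any set of denominators of polynomial density. Examples are the values of a polynomial, the $k$-th powers of primes for fixed $k$, and the integers in any interval $[X,X+X^{\varepsilon}]$.

The hypothesis is necessary. If $(M,N)=1$, then $\Sigma_M$ lies in a single $\Gamma_1(N)$-orbit, so $\mG(\Sigma_M)$ lies in a single coset of the group of periods.

Theorem \ref{thm:res} follows from a bound for exponential sums, in which the character may have infinite order.

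\begin{thmL}\label{thm:exp}
Let $\Phi$ be a $\Tb$-valued symbol for $\Gamma_1(N)$ with non-trivial period map. There exists $C>0$ such that for all $X\ge16$ and $0<\eta\le1$,
$$\#\Big\{2\le M\le X\,\Big|\,\sup_J\big|\Eb[\,\Ib_J\Phi\,|\,\Sigma_M]\big|\ge\eta\Big\}\le X^{C\log(2/\eta)/\log\log X}.$$
\end{thmL}

\begin{rem}
For the theta multiplier, the analogue of $\Phi(a/M)$ is the Jacobi symbol, whose mean on $\Sigma_M$ is $1$ for every odd square $M$. Hence an argument that treats all unitary multiplier systems alike cannot go below $X^{1/2}$ exceptions. Our proof separates the two situations through Ihara's lemma.
\end{rem}

\subsection{Applications of main results}

\subsubsection{Conjecture of Mazur--Rubin}

Let $E$ be an elliptic curve over $\Qb$ of conductor $N$, with newform $f$. Its modular symbols are
$$\mG_E^\pm(r):=\frac1{\Omega^\pm}\Big(\int_r^{i\infty}f(z)\,dz\pm\int_{-r}^{i\infty}f(z)\,dz\Big).$$
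Given a prime $p$, we choose the periods $\Omega^\pm$ so that $\mG_E^\pm$ is rational, $p$-integral, and not identically zero modulo $p$. The following is \cite[Conjecture B]{ls}.

\begin{conj}[Mazur--Rubin]
If $E[p]$ is irreducible and $p$ is a good ordinary prime for $E$, then $\mG_E^\pm$ on $\Sigma_M$ becomes equidistributed modulo $p$ as $M\to\infty$.
\end{conj}

Lee--Sun \cite[Theorem E]{ls} proved the version for $\Omega_M$. We obtain the version for $\Sigma_M$ up to $X^{o(1)}$ exceptions, jointly for the two signs and with no condition on the reduction at $p$.

\begin{thmL}\label{thm:ell}
Let $p$ be an odd prime with $E[p]$ irreducible, and let $e\ge1$. Then Theorem \ref{thm:res} applies to $(\mG_E^+,\mG_E^-)$ modulo $p^e$. In particular, for each $\varepsilon>0$ there is $c>0$ such that, for all but at most $X^\varepsilon$ integers $M\le X$,
$$\Pb\big[\,r\in J,\ (\mG_E^+(r),\mG_E^-(r))\equiv x\ (\mathrm{mod}\ p^e)\,\big|\,\Sigma_M\big]=\frac{|J|}{p^{2e}}+O\big((\log X)^{-c}\big)$$
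uniformly in $J$ and $x\in(\Zb/p^e\Zb)^2$.
\end{thmL}

\begin{rem}
We do not prove the full conjecture, which asks for no exceptional set. Nor can we treat a sequence as sparse as the powers of one prime. The averaged results of \cite{ls} have a power-saving error and also cover statistics that are not symbols, such as the length of the continued fraction. Our results have neither feature.
\end{rem}

\subsubsection{Non-vanishing mod $p$}

For a Dirichlet character $\psi$ modulo $M$ with $\psi(-1)=\pm1$, set $\Lambda_E(\psi):=\sum_a\overline\psi(a)\,\mG_E^\pm(a/M)$. For primitive $\psi$, this is the algebraic part of $L(1,f,\psi)$. Fix a $p$-adic valuation $v_p$ on $\overline\Qb$, and let $\phi$ be Euler's function.

\begin{cor}\label{cor:nv}
Let $p$ be as in Theorem \ref{thm:ell}. For all but $X^{O(1/\log\log X)}$ integers $M\le X$, there is a character $\psi$ modulo $M$ of each parity with $v_p(\Lambda_E(\psi))\le v_p(\phi(M))$.
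\end{cor}

The proof of \cite[Theorem D]{ls} gives this for a positive proportion of $M$.

\subsection{Hecke translates and transfer matrices}

Suppose that $\Phi$ is biased on $\Sigma_M$ for $K$ denominators $M$ of size $Y$. Multiplication by a unit permutes $\Sigma_M$. So the bias passes to many Hecke translates $\Phi(gr)$, and by H\"older's inequality to random products of them.

We write the matrix attached to $r=a/M$ as a product of three factors. The outer factors depend only on the positions of $a/M$ and $\bar a/M$ to within $K/Y$, where $\bar a$ is the inverse of $a$ modulo $M$. The middle factor has norm about $K$. The sum over $r$ then becomes a bilinear form whose matrix has about $K^2$ terms in each row. There are also about $K^2$ possible middle factors, and they are seldom repeated within a row. By positivity, high moments of the matrix are therefore controlled by complete sums over all middle factors. These sums cancel because of a spectral gap, which we prove uniformly for the products that occur.

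With a single denominator, a row would meet only about the square root of the number of possible middle factors. This is why the argument stops short of the conjecture.

Several ideas come from earlier work. Reading the two ends of a continued fraction from $a$ and $\bar a$ goes back to Heilbronn \cite{heil} and is central in \cite{kl}. Playing a multiplicity against a trace is the method of Sarnak--Xue \cite{sx}, and averaging a trace over random signs is familiar from random lifts of graphs \cite{bl}. Calegari--Dimitrov--Tang \cite{cdt}, following an argument of Serre, use Ihara's lemma to turn one noncongruence object into many independent Hecke translates. Proposition \ref{prop:gap} is a spectral form of that independence.

\subsubsection*{Structure of paper} Section \ref{sec:group} contains the group theory. In \S\ref{sec:fixed}, we deduce Theorems \ref{thm:res} and \ref{thm:exp} from a large deviation bound, Proposition \ref{prop:main}. Elliptic curves are treated in \S\ref{sec:ell}. The transfer matrices are constructed in \S\ref{sec:transfer} and the spectral gap is proved in \S\ref{sec:spec}. The two are combined in \S\ref{sec:proof} to prove Proposition \ref{prop:main}.

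\section{$\GL_2^+(\Qb)$-action on characters}\label{sec:group}

All principal congruence subgroups in this paper have level at least $3$, and all characters take values in $\Tb$. A character is \emph{cuspidal} if it is trivial on unipotent elements, and \emph{congruence} if it is trivial on some congruence subgroup. For $g\in\GL_2^+(\Qb)$ and a character $\chi$ of $\Gamma(N)$, set
$$\chi^g(\gamma):=\chi(g\gamma g^{-1}).$$
For integral $g$, this is defined on $\Gamma(N\det g)$. We have $(\chi^g)^{g'}=\chi^{gg'}$ wherever both sides are defined, and $\chi^g$ is cuspidal if $\chi$ is.

\subsection{Congruence characters}

The first part of the next lemma is the theorem of Fricke and Wohlfahrt \cite{wo}.

\begin{lem}\label{lem:wohl}
\begin{enumerate}
\item A cuspidal congruence character of $\Gamma(N)$ or $\Gamma_1(N)$ is trivial.
\item The group $\Gamma(N)$ has only finitely many congruence characters.
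\end{enumerate}
\end{lem}

\begin{proof}
Let $u(x)=\mat1x01$ and $N\mid N'$. We claim that the $\SL_2(\Zb)$-conjugates of $u(N)$ generate $\Gamma(N)/\Gamma(N')$. By the Chinese remainder theorem, we may work modulo a prime power. If $N$ is a unit there, the elementary matrices generate everything. Otherwise, a matrix congruent to $1$ modulo $N$ with upper left entry $1+x$ is a product of a lower unipotent matrix, $\mathrm{diag}(1+x,(1+x)^{-1})$, and an upper unipotent matrix, all congruent to $1$ modulo $N$. Applying this to the conjugate $\mat{1+x}{-x}{x}{1-x}$ of $u(-x)$ produces the diagonal matrices, and the claim follows. Since $\Gamma_1(N)$ is generated by $\Gamma(N)$ and $u(1)$, we obtain (1).

In $\Gamma(N)/\Gamma(N')$, the element $u((t^2-1)N)$ is a commutator for every unit $t\equiv1$ modulo $N$. The numbers $t^2-1$ generate an ideal of $\Zb/N'\Zb$ containing $24N$. By the claim, every congruence character has order dividing $24N$. As $\Gamma(N)$ is finitely generated, we obtain (2).
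\end{proof}

By (1), two cuspidal characters that agree on some congruence subgroup agree on every principal congruence subgroup where both are defined. We then regard them as equal.

\subsection{Ihara's lemma}

\begin{thm}[Calegari--Dimitrov--Tang {\cite[Lemma 4.6.3]{cdt}}]\label{thm:ihara}
Let $N\ge3$, let $p$ and $\ell\nmid N$ be primes, and let $\alpha=\mat\ell001$. If $\psi,\psi'\in\mathrm{Hom}(\Gamma(N),\Fb_p)$ satisfy $\psi^\alpha=\psi'$ on $\Gamma(N)\cap\Gamma_1(\ell)$, then $\psi$ and $\psi'$ vanish on a congruence subgroup.
\end{thm}

We need the following consequence.

\begin{prop}\label{prop:ihara}
Let $\ell\nmid6N$ be a prime. Let $\tau\in\SL_2(\Qb)$ be non-integral with $\ell(\tau-1)\in NM_2(\Zb)$. If $\psi$ is a non-trivial cuspidal character of $\Gamma(N)$, then $\psi^\tau\overline\psi$ is a non-trivial cuspidal character of $\Gamma(N\ell^2)$.
\end{prop}

\begin{proof}
The cuspidal characters with $\psi^\tau=\psi$ form a closed subgroup of the compact Lie group $\mathrm{Hom}(\Gamma(N),\Tb)$. Suppose that this subgroup is non-trivial. Then it contains an element $\psi$ of prime order $p$.

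A matrix satisfying the hypotheses on $\tau$ moves the standard vertex of the tree of $\SL_2(\Qb_\ell)$ to distance $2$, and $\Gamma(N)$ is transitive on the vertices at that distance. Hence all such matrices lie in $\Gamma(N)\tau\Gamma(N)$. The stabiliser of $\psi$ in $\SL_2(\Qb)$ contains $\Gamma(N)$ and $\tau$, so it contains $\alpha\Gamma(N)\alpha^{-1}$. In other words, the restriction of $\psi^\alpha$ to $\Gamma(N\ell)$ is invariant under conjugation by $\Gamma(N)$.

For $\ell\ge5$, the group $\Gamma(N)/\Gamma(N\ell)=\SL_2(\Fb_\ell)$ is perfect and has trivial Schur multiplier, so $H^2(\SL_2(\Fb_\ell),\Fb_p)=0$. By inflation--restriction, $\psi^\alpha$ agrees on $\Gamma(N\ell)$ with a character $\psi'$ of $\Gamma(N)$ of order dividing $p$. On $\Gamma(N)\cap\Gamma_0(\ell)$, the quotient $\psi^\alpha/\psi'$ factors through the Borel subgroup of $\SL_2(\Fb_\ell)$, whose commutator subgroup is its unipotent radical. Thus $\psi^\alpha=\psi'$ on $\Gamma(N)\cap\Gamma_1(\ell)$. Theorem \ref{thm:ihara} and Lemma \ref{lem:wohl} give $\psi=1$, a contradiction.
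\end{proof}

\section{Symbols with a fixed denominator}\label{sec:fixed}

Let $\Phi$ be as in Theorem \ref{thm:exp} and let $\chi$ be its period map, so that $\Phi(\gamma r)=\chi(\gamma)\Phi(r)$. The character $\chi$ is cuspidal, and it is non-trivial on $\Gamma(N)$ by Lemma \ref{lem:wohl}. Fix three distinct primes $\ell_1,\ell_2,\ell_3$ not dividing $6N$, and set $P:=\ell_1\ell_2\ell_3$. Implicit constants may depend on $\Phi$ and these primes only.

\begin{defn}
Let $D$ be a power of $P$. A non-empty set $R$ of primitive integral matrices with positive determinants is \emph{admissible of level $D$} if $P\mid\det g\mid D$ for all $g\in R$, and $\det g\nmid\det g'$ for all distinct $g,g'\in R$.
\end{defn}

Our main estimate says that an average of Hecke translates of $\Phi$ is seldom large, on an arbitrary set of denominators.

\begin{prop}\label{prop:main}
There exists $\delta_0>0$ with the following property. Let $Y$ be a positive integer and let $\Mc$ be a set of $K\ge2$ integers in $(Y,2Y]$. Let $R$ be admissible of level $D$, and let $j\ge1$ be an integer with
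\begin{equation}\label{eq:j}
(3j/|R|)^j\le Y^{-2}.
\end{equation}
Then for any complex numbers $|c_g|\le1$ and any $0<\eta\le1$,
$$\#\Big\{r\in\bigcup_{M\in\Mc}\Sigma_M\ \Big|\ \Big|\frac1{|R|}\sum_{g\in R}c_g\Phi(gr)\Big|\ge\eta\Big\}\ll D^2\eta^{-j}K^{1-\delta_0}Y.$$
\end{prop}

The proof is given in \S\ref{sec:proof}. To apply the proposition, we need admissible sets that respect $\Sigma_M$, whatever the common factor of $M$ and $P$.

\begin{lem}\label{lem:sym}
Let $m\ge1$ and $D=P^{6m}$. There is a list of at most $D$ pairs $(R,q)$ with the following properties.
\begin{enumerate}
\item The integer $q$ divides $D$. The set $R$ is admissible of level $D$ and consists of $m^2$ affine maps with slopes in $[1,D]$.
\item For every $M>D$ and every function $\Psi:\Qb/\Zb\to\mathbb C$, some pair in the list satisfies $q\mid M$ and
$$\big|\Eb[\Psi\,|\,\Sigma_M]\big|\le\Eb\Big[\,\Big|\frac1{|R|}\sum_{g\in R}\Psi(gr)\Big|\ \Big|\ r\in\Sigma_{M/q}\Big].$$
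\end{enumerate}
\end{lem}

\begin{proof}
Identify $\Sigma_M$ with the set of elements of order $M$ in $\Qb/\Zb$. Let $\ell$ be one of the three primes, $\nu=\mathrm{ord}_\ell M$, and $1\le n\le2m$.

If $\nu>2m$, set $g_n=\mat{\ell^n}10{\ell^n}$ and $q_\ell=1$. Then $g_nr=r+\ell^{-n}$, and $g_n$ permutes $\Sigma_M$.

If $\nu\le2m$, set $g_n=\mat{\ell^{n+\nu}}b0{\ell^\nu}$ and $q_\ell=\ell^\nu$, where $1\le b\le\ell^\nu$ is prime to $\ell$. Then $g_nr=\ell^nr+b\ell^{-\nu}$. For each $n$, as $b$ varies and $r$ runs over $\Sigma_{M/q_\ell}$, the point $g_nr$ runs once over $\Sigma_M$.

There are $1+\ell^{2m}$ possible sequences $(g_n)$. In each of them, the matrices are primitive, and $\det g_n$ is a power of $\ell$ which increases strictly with $n$ and lies between $\ell$ and $\ell^{6m}$.

Choose one sequence $(g^{(k)}_n)$ for each $\ell_k$. Set $q=q_{\ell_1}q_{\ell_2}q_{\ell_3}$ and
$$R=\big\{g^{(1)}_{n_1}g^{(2)}_{n_2}g^{(3)}_{n_3}\ \big|\ 1\le n_1,n_2\le m,\ n_1+n_2+n_3=2m+1\big\}.$$
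These products are primitive because the determinants of the factors are coprime. Of two distinct triples with the same sum, neither dominates the other, so $R$ is admissible. This gives (1).

Apply the above descriptions of $\Sigma_M$ to the three primes in turn. For each fixed triple $(n_1,n_2,n_3)$, we find that $\Eb[\Psi\,|\,\Sigma_M]$ is the mean of $\Psi(gr)$ over $r\in\Sigma_{M/q}$ and over the parameters $b$. Averaging over the triples and then selecting the parameters $b$, we obtain (2).
\end{proof}

\subsection{Exponential sums: Proof of Theorem \ref{thm:exp}}

Set $L=\log X$. By enlarging $C$, we may assume that $X$ is large and $\eta\ge1/L$. Take
$$m=\lceil L^{3/4}\rceil,\qquad D=P^{6m},\qquad j=\lceil4L/\log L\rceil.$$
Then $(3j/m^2)^j\le L^{-j/2}\le X^{-2}$. Let $\mathcal E$ be the set of integers $M>D^2$ counted in the theorem. By M\"obius inversion,
\begin{equation}\label{eq:mob}
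\Pb[\,r\in J\,|\,\Sigma_M]=|J|+O(M^{-1/2}).
\end{equation}
Hence for each $M\in\mathcal E$, there is an interval $J$ with endpoints in $D^{-1}\Zb$ such that $|\Eb[\Ib_J\Phi\,|\,\Sigma_M]|\ge\eta/2$. Lemma \ref{lem:sym} gives a pair $(R,q)$ such that a proportion at least $\eta/4$ of the $r\in\Sigma_{M/q}$ satisfy
\begin{equation}\label{eq:large}
\Big|\frac1{|R|}\sum_{g\in R}\Ib_J(gr)\Phi(gr)\Big|\ge\frac\eta4.
\end{equation}
By the pigeonhole principle, some $K\gg|\mathcal E|/(D^3L)$ elements of $\mathcal E$ share the interval $J$, the pair $(R,q)$, and a power of two $Y$ with $Y<M/q\le2Y$. Let $\Mc$ be the set of these quotients $M/q$. Since $\phi(M/q)\gg Y/L$, the inequality (\ref{eq:large}) holds for $\gg KY/L^2$ fractions with denominators in $\Mc$.

Each function $r\mapsto\Ib_J(gr)$ has $O(D)$ discontinuities in $(0,1)$, and $|R|\le D$. So the vector $(\Ib_J(gr))_{g\in R}$ takes $O(D^2)$ values. If $K\ge2$, we apply Proposition \ref{prop:main} with each of these values as $(c_g)$ and obtain
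$$K^{\delta_0}\ll D^4L^2(4/\eta)^j.$$
This also holds for $K\le1$. Therefore
$$\log(D^2+|\mathcal E|)\ll L^{3/4}+j\log(4/\eta)\ll\frac{L\log(2/\eta)}{\log L},$$
as required. \qed

\subsection{Residual equidistribution: Proof of Theorem \ref{thm:res}}

For each non-trivial character $\alpha$ of $\Bbbk$, the symbol $\alpha\circ\mG$ has non-trivial period map. By orthogonality and (\ref{eq:mob}),
$$\Delta_\mG(M)\le\max_{\alpha\ne1}\,\sup_J\big|\Eb[\,\Ib_J\cdot\alpha\circ\mG\,|\,\Sigma_M]\big|+O(M^{-1/2}).$$
The last term exceeds $\eta/2$ for only $O(\eta^{-2})$ values of $M$. Theorem \ref{thm:exp} now gives the main bound, after enlarging $C$. For (1), remove those $M\ge16$ with $\Delta_\mG(M)\ge1/\log\log M$. For (2), take $\eta=2(\log X)^{-\varepsilon/C}$, the statement being trivial if this exceeds $1$. \qed

\section{Modular symbols of elliptic curves}\label{sec:ell}

\subsection{Surjectivity of periods: Proof of Theorem \ref{thm:ell}}

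We must show that the period map $\Gamma_1(N)\to(\Zb/p^e\Zb)^2$ is surjective. By Nakayama's lemma, we may take $e=1$. If it is not surjective, then a non-trivial $\Fb_p$-linear combination $\mathfrak n$ of $\mG_E^+$ and $\mG_E^-$ is $\Gamma_1(N)$-invariant. We have $\mathfrak n\ne0$, since $p$ is odd and the two symbols are non-zero of opposite parity.

Let $\ell\equiv1$ modulo $Np$ be a prime. The Hecke relation reads
$$a_\ell(E)\,\mathfrak n(r)=\mathfrak n(\ell r)+\sum_{b=0}^{\ell-1}\mathfrak n\Big(\frac{r+b}\ell\Big).$$
Comparing numerators and denominators modulo $N$, we see that $\ell r$ and $(r+b)/\ell$ are $\Gamma(N)$-equivalent to $r$ and $r+b$, respectively. Hence $a_\ell(E)\equiv\ell+1\equiv2$ modulo $p$.

By Chebotarev's theorem, the absolute Galois group of $\Qb(\zeta_{Np})$ acts on $E[p]$ by unipotent elements, hence through a $p$-group. Its fixed space is non-zero and stable under $\mathrm{Gal}(\overline\Qb/\Qb)$, so it is all of $E[p]$. Thus $\mathrm{Gal}(\overline\Qb/\Qb)$ acts through an abelian group, and it preserves the two eigenlines of complex conjugation. This contradicts irreducibility. \qed

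\subsection{Non-vanishing: Proof of Corollary \ref{cor:nv}}

Apply Theorem \ref{thm:res} to $\mG_E^\pm$ modulo $p$ with $\eta=1/3$. Outside the exceptional set, some $\mG_E^\pm(a/M)$ with $(a,M)=1$ is a $p$-adic unit. The statement follows from
$$\sum_{\psi(-1)=\pm1}\psi(a)\Lambda_E(\psi)=\phi(M)\,\mG_E^\pm(a/M).\qed$$

\section{Transfer matrices}\label{sec:transfer}

The rest of the paper proves Proposition \ref{prop:main}. We write $\dist$ for the hyperbolic distance on the upper half-plane $\Hb$.

\subsection{Factorisation of a fraction}

Let $\Mc$, $K$, $Y$ be as in Proposition \ref{prop:main}. Set $\Sigma:=\bigcup_{M\in\Mc}\Sigma_M$ and $y:=K/Y\le1$. For $r=a/M\in\Sigma_M$, define $r^*=a^*/M\in\Sigma_M$ and $\gamma_r$ by
$$\gamma_r=\begin{bmatrix}a&b\\M&-a^*\end{bmatrix}\in\SL_2(\Zb).$$
The map $r\mapsto r^*$ is an involution, and
\begin{equation}\label{eq:gamma}
\gamma_r\infty=r,\qquad\gamma_r(r^*+iy)=r+\frac i{M^2y},\qquad\gamma_{r^*}=-\gamma_r^{-1}.
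\end{equation}

A \emph{state} is an integer $0\le s<1/y$. The number $S$ of states satisfies $S\le2Y/K\le Y$. For each state, set $z_s:=(s+i)y$ and choose $\sigma_s\in\SL_2(\Zb)$ such that $\sigma_s^{-1}z_s$ lies in the standard fundamental domain. Set $s(r):=\lfloor r/y\rfloor$, and define the \emph{middle factor} $v_r\in\SL_2(\Zb)$ by
\begin{equation}\label{eq:factor}
\gamma_r=\sigma_{s(r)}\,v_r\,\sigma_{s(r^*)}^{-1}.
\end{equation}

\begin{lem}\label{lem:geom}
Let $H\ge2$ be an integer. There is a subset $\Sigma'\subseteq\Sigma$, omitting at most $164KY/H$ elements, on which:
\begin{enumerate}
\item $\dist(i,v_ri)\le2\log(HK)+6$.
\item Both $r\mapsto(s(r),v_r)$ and $r\mapsto(s(r^*),v_r)$ are at most $H^2$-to-one.
\end{enumerate}
\end{lem}

\begin{proof}
Call a state $s$ \emph{high} if $\Im(\sigma_s^{-1}z_s)>H$. Then $|cz_s+d|^2<y/H$ for some integers $c\ge1$ and $d$. This forces $c<(Hy)^{-1/2}$ and $-c\le d\le0$. Each such pair $(c,d)$ accounts for at most $3/(c\sqrt{Hy})$ states, so there are at most $6/(Hy)$ high states. A state receives at most $3K$ fractions from each $\Sigma_M$. Hence $s(r)$ is high for at most $18KY/H$ elements $r\in\Sigma$.

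Call two distinct fractions in $\Sigma$ \emph{close} if they differ by at most $8H/(KY)$. If $a/M$ and $a'/M'$ are close, then $aM'-a'M$ is a non-zero multiple of $\gcd(M,M')$ of absolute value at most $32HY/K$. For given $M$ and $M'$, each value arises from at most $\gcd(M,M')$ pairs $(a,a')$. So there are at most $64HKY$ ordered close pairs in total. Call $r$ \emph{crowded} if it is close to at least $H^2$ fractions. There are at most $64KY/H$ crowded fractions.

Let $\Sigma'$ consist of those $r$ for which neither $r$ nor $r^*$ is crowded or has a high state. For $r\in\Sigma'$, we have
$$\dist(\sigma_{s(r)}i,\,r+iy)\le\dist(\sigma_{s(r)}i,\,z_{s(r)})+1\le\log H+2,$$
and likewise for $r^*$. By (\ref{eq:gamma}) and (\ref{eq:factor}), the latter bound becomes
\begin{equation}\label{eq:near}
\dist\Big(\sigma_{s(r)}v_ri,\ r+\frac i{M^2y}\Big)\le\log H+2.
\end{equation}
The distance from $r+iy$ to $r+i/(M^2y)$ is $\log(M^2y^2)\le\log(4K^2)$. This proves (1).

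Suppose that $r,r'\in\Sigma'$ have the same state and the same middle factor. By (\ref{eq:near}), they are the real parts of two points of height at most $1/(KY)$ and at distance at most $2\log H+4$ from each other. The identity $|z-z'|=2\sqrt{\Im z\,\Im z'}\,\sinh(\dist(z,z')/2)$ shows that $r$ and $r'$ are equal or close. This proves (2) for the first map. The second follows since $\Sigma'$ is stable under $r\mapsto r^*$ and $v_{r^*}=-v_r^{-1}$.
\end{proof}

\subsection{A trace inequality}

Let $\Gamma$ be a countable group and $\Bc$ a finite set. Suppose that each $r\in\Bc$ has two states $s_r,s_r'$, taken from a set of size $S$, and a label $w_r\in\Gamma$. For a character $\xi$ of $\Gamma$, the \emph{transfer matrix} is
$$\Lc_\xi(s,s'):=\sum_{r\in\Bc:\ s_r=s,\ s'_r=s'}\xi(w_r).$$

\begin{lem}\label{lem:trace}
Assume that $r\mapsto(s_r,w_r)$ and $r\mapsto(s'_r,w_r)$ are at most $A$-to-one. Let $\omega\ge0$ be a summable function on $\Gamma$ with $\omega(w_r)\ge1$ for all $r\in\Bc$. Let $\xi$ be a random character such that $\Eb[\xi(w)]\ge0$ for all $w\in\Gamma$. Then for every $k\ge1$, the operator norm satisfies
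$$\Eb\big[\|\Lc_\xi\|^{2k}\big]\le SA^{2k}\,\Eb\Big[\Big|\sum_{w\in\Gamma}\omega(w)\xi(w)\Big|^{2k}\Big].$$
\end{lem}

\begin{proof}
We have
$$\|\Lc_\xi\|^{2k}\le\mathrm{tr}\big((\Lc_\xi\Lc_\xi^*)^k\big)=\sum\xi(w_{r_1}w_{r_2}^{-1}\cdots w_{r_{2k-1}}w_{r_{2k}}^{-1}),$$
where the sum is over the sequences with $s'_{r_1}=s'_{r_2}$, $s_{r_2}=s_{r_3}$, \dots, $s_{r_{2k}}=s_{r_1}$. Once $s_{r_1}$ and all the labels are given, there are at most $A$ choices for each of $r_1,\dots,r_{2k}$ in turn. So a sequence of labels $(w_1,\dots,w_{2k})$ occurs at most $SA^{2k}\omega(w_1)\cdots\omega(w_{2k})$ times. Since $\Eb[\xi(w)]\ge0$ for every $w$, the expected trace is at most
$$SA^{2k}\sum_{w_1,\dots,w_{2k}\in\Gamma}\omega(w_1)\cdots\omega(w_{2k})\,\Eb\big[\xi(w_1w_2^{-1}\cdots w_{2k-1}w_{2k}^{-1})\big].$$
This equals the stated bound.
\end{proof}

\section{Spectral analysis of Hecke translates}\label{sec:spec}

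\subsection{Basic settings}

Let $\xi$ be a character of a principal congruence subgroup $\Gamma$. Let $\lambda_0(\Gamma,\xi)$ be the bottom of the spectrum of the Laplacian on square-integrable functions with $F(\gamma z)=\xi(\gamma)F(z)$. It is the infimum of $\|\nabla F\|^2/\|F\|^2$, where norms are taken for the hyperbolic probability measure on $\Gamma\backslash\Hb$.

We use two classical facts. First, the spectrum below $1/4$ is discrete \cite{ve}. In particular, $\lambda_0(\Gamma,\xi)>0$ if $\xi\ne1$. Second, by Selberg's theorem \cite{se}, every $\Gamma$-invariant $F$ with $F,\nabla F\in L^2$ satisfies
\begin{equation}\label{eq:selberg}
\Big\|F-\int F\Big\|^2\le\frac{16}3\|\nabla F\|^2.
\end{equation}

Set
$$\mu(\xi):=\min\Big\{1,\ \inf_{\Gamma'}\lambda_0(\Gamma',\xi)\Big\},$$
where $\Gamma'$ runs over the principal congruence subgroups contained in $\Gamma$. Passing to a subgroup of finite index cannot increase $\lambda_0$, so $\mu(\xi)$ is unchanged when $\xi$ is restricted. Since $\GL_2^+(\Qb)$ acts on $\Hb$ by isometries, we have
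\begin{equation}\label{eq:inv}
\mu(\xi^g)=\mu(\overline\xi)=\mu(\xi)\qquad\text{for all }g\in\GL_2^+(\Qb).
\end{equation}

\begin{lem}\label{lem:mu}
\begin{enumerate}
\item For any characters $\xi$ and $\xi'$, we have $\mu(\xi\xi')\le400\max\{\mu(\xi),\mu(\xi')\}$.
\item If $\xi$ is cuspidal and non-trivial, then $\mu(\xi)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ transform by a character, with $\|F\|=1$ and $\|\nabla F\|\le\varepsilon$. The function $|F|$ is invariant and $|\nabla|F||\le|\nabla F|$. So (\ref{eq:selberg}) gives $\||F|-1\|\le2\sqrt{16/3}\,\varepsilon\le5\varepsilon$. The truncation $\widetilde F:=F/\max(1,|F|)$ transforms by the same character and satisfies
$$|\widetilde F|\le1,\qquad\|\nabla\widetilde F\|\le\varepsilon,\qquad\|\widetilde F-F\|\le5\varepsilon,\qquad\|1-|\widetilde F|\|\le5\varepsilon.$$
For two such functions $F$ and $G$, we get
\begin{equation}\label{eq:prod}
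\|\nabla(\widetilde F\widetilde G)\|\le2\varepsilon,\qquad\|\widetilde F\widetilde G\|\ge1-10\varepsilon.
\end{equation}

(1) If $\mu(\xi),\mu(\xi')<\varepsilon^2\le1/400$, then (\ref{eq:prod}) gives $\mu(\xi\xi')\le16\varepsilon^2$. If the maximum is at least $1/400$, the statement is trivial.

(2) Suppose that $\lambda:=\lambda_0(\Gamma',\xi)<10^{-4}$. Then $\lambda$ is an eigenvalue, and we claim that it is simple. Otherwise, take orthonormal eigenfunctions $F$ and $F'$, and set $G=\overline{F'}$ and $\varepsilon=10^{-2}$. The function $\widetilde F\widetilde G$ is $\Gamma'$-invariant, and its mean has absolute value at most $10\varepsilon$. Now (\ref{eq:selberg}) and (\ref{eq:prod}) give $0.81\le0.01+\frac{16}3(0.02)^2$, which is false.

The group $\Gamma/\Gamma'$ acts on the eigenline by $F\mapsto\overline{\xi(\gamma)}\,F\circ\gamma$, hence through a congruence character $\psi$ of $\Gamma$. Therefore $\lambda\ge\lambda_0(\Gamma,\xi\psi)$. By Lemma \ref{lem:wohl}, there are finitely many possible $\psi$, and $\xi\psi\ne1$ for each of them. So $\lambda$ is bounded below independently of $\Gamma'$.
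\end{proof}

\subsection{Uniform spectral gap}

\begin{prop}\label{prop:gap}
There exists $0<\delta\le1/2$, depending only on $\chi$ and $\ell_1,\ell_2,\ell_3$, with the following property. Let $R$ be admissible of level $D$, and let $\xi=\prod_{g\in R}(\chi^g)^{n_g}$ with $n_g\in\Zb$. If $n_g=\pm1$ for at least one $g$, then $\mu(\xi)\ge\delta$.
\end{prop}

\begin{proof}
Fix $g$ with $n_g=\pm1$. We remove all the other factors of $\xi$ by taking three differences. Write $\det g=\ell_1^{e_1}\ell_2^{e_2}\ell_3^{e_3}$. Since $g$ is primitive, $g=\beta\mat{\det g}001\beta'$ with $\beta,\beta'\in\SL_2(\Zb)$. For $k=1,2,3$, let $b_k$ be $\ell_k^{e_k-1}$ times the prime-to-$\ell_k$ part of $NDP^2$. Set
$$\kappa_k:=\beta'^{-1}\begin{bmatrix}1&0\\b_k&1\end{bmatrix}\beta',\qquad\tau_k:=g\kappa_kg^{-1}=\beta\begin{bmatrix}1&0\\b_k/\det g&1\end{bmatrix}\beta^{-1}.$$
The $\kappa_k$ commute and normalise $\Gamma(ND)$. So the maps $\partial_k\psi:=\psi^{\kappa_k}\overline\psi$ are commuting endomorphisms of the character group of $\Gamma(ND)$.

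Let $g'\in R$ be different from $g$. As $\det g\nmid\det g'$, there is a $k$ with $\mathrm{ord}_{\ell_k}\det g'\le e_k-1$. Then $\kappa_k\in\Gamma(N\det g')$, and hence $\partial_k\chi^{g'}=1$. It follows that
$$\partial_3\partial_2\partial_1\xi=(\partial_3\partial_2\partial_1\chi^g)^{\pm1}=(\theta_3^{\,g})^{\pm1},$$
where $\theta_0:=\chi$ and $\theta_k:=\theta_{k-1}^{\tau_k}\overline{\theta_{k-1}}$. By Lemma \ref{lem:mu}(1) and (\ref{eq:inv}),
\begin{equation}\label{eq:theta}
\mu(\theta_3)\le400^3\mu(\xi).
\end{equation}

Let $N_0=N$ and $N_k=N_{k-1}\ell_k^2$. By the choice of $b_k$, the matrix $\tau_k$ is non-integral and $\ell_k(\tau_k-1)\in N_{k-1}M_2(\Zb)$. Applying Proposition \ref{prop:ihara} three times, we see that $\theta_k$ is a non-trivial cuspidal character of $\Gamma(N_k)$.

Finally, $\theta_k$ depends only on $\theta_{k-1}$ and the coset $\Gamma(N_{k-1})\tau_k$. There are finitely many such cosets, since $\ell_k\tau_k$ is integral of determinant $\ell_k^2$. Thus $\theta_3$ lies in a finite set that is independent of $R$, $D$ and $\xi$. Lemma \ref{lem:mu}(2) and (\ref{eq:theta}) finish the proof.
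\end{proof}

\subsection{Lattice point sums}

\begin{lem}\label{lem:heat}
For each $t\ge1$, there is a summable function $\omega_t\ge0$ on $\SL_2(\Zb)$ such that $\omega_t(v)\ge1$ whenever $\dist(i,vi)\le t$, and
$$\Big|\sum_{w\in\Gamma}\xi(w)\,\omega_t(wv_0)\Big|\ll t^{1/2}e^{(1-\mu(\xi))t}$$
for every principal congruence subgroup $\Gamma$, character $\xi$ of $\Gamma$, and $v_0\in\SL_2(\Zb)$. The implicit constant is absolute.
\end{lem}

\begin{proof}
The heat kernel of $\Hb$ at distance $\rho$ is (see \cite[\S7.4]{bu})
$$p_t(\rho)=\frac{\sqrt2\,e^{-t/4}}{(4\pi t)^{3/2}}\int_\rho^\infty\frac{x\,e^{-x^2/4t}}{\sqrt{\cosh x-\cosh\rho}}\,dx.$$
Restricting the integral to $[t,t+1]$ gives $p_t(\rho)\ge c\,t^{-1/2}e^{-t}$ for $\rho\le t$, with an absolute $c>0$. Set $\omega_t(v):=c^{-1}t^{1/2}e^tp_t(\dist(i,vi))$.

The heat kernel of $(\Gamma,\xi)$ is $\mathcal K_t(z,z')=\sum_{w\in\Gamma}\xi(w)p_t(\dist(z,wz'))$. Splitting the time as $\frac12+(t-1)+\frac12$ and using the Cauchy--Schwarz inequality, we get
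$$|\mathcal K_t(z,z')|\le e^{-\mu(\xi)(t-1)}\,\mathcal K_1(z,z)^{1/2}\,\mathcal K_1(z',z')^{1/2}.$$
For $z\in\SL_2(\Zb)i$, we have $\mathcal K_1(z,z)\le\sum_{v\in\SL_2(\Zb)}p_1(\dist(i,vi))\ll1$. It remains to take $z=i$ and $z'=v_0i$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

Write the number of fractions counted in the proposition as $\varepsilon KY$. We may assume $0<\varepsilon\le2$. Set
$$H=\lceil328/\varepsilon\rceil,\qquad t=2\log(HK)+6,\qquad\Gamma=\Gamma(ND).$$
At least half of these fractions lie in the set $\Sigma'$ of Lemma \ref{lem:geom}. Among them, choose a subset $\Bc$ on which $\sigma_{s(r)}$, $v_r$ and $\sigma_{s(r^*)}$ are each constant modulo $ND$, with
\begin{equation}\label{eq:B}
|\Bc|\ge\frac{\varepsilon KY}{2(ND)^9}.
\end{equation}

\subsection{A random character}

Choose $g_1,\dots,g_{2j}\in R$ independently and uniformly. From now on, $\Eb$ refers to this choice. Set
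$$\Psi(r):=\prod_{n=1}^j\Phi(g_nr)\overline{\Phi(g_{j+n}r)},\qquad\xi:=\prod_{n=1}^j\chi^{g_n}\overline{\chi^{g_{j+n}}}.$$
For $w\in\Gamma$, we have $\Psi(wr)=\xi(w)\Psi(r)$ and
\begin{equation}\label{eq:pos}
\Eb[\xi(w)]=\Big|\frac1{|R|}\sum_{g\in R}\chi^g(w)\Big|^{2j}\ge0.
\end{equation}
If no element of $R$ occurs exactly once among the $g_n$, then they take at most $j$ distinct values. The probability of this is at most $\binom{|R|}j(j/|R|)^{2j}\le(3j/|R|)^j$. By Proposition \ref{prop:gap} and (\ref{eq:j}),
\begin{equation}\label{eq:prob}
\Pb[\,\mu(\xi)<\delta\,]\le Y^{-2}.
\end{equation}
Expanding the $2j$-th power, we also have
\begin{equation}\label{eq:moment}
\eta^{2j}|\Bc|\le\sum_{r\in\Bc}\Big|\frac1{|R|}\sum_{g\in R}c_g\Phi(gr)\Big|^{2j}\le\Eb\Big[\Big|\sum_{r\in\Bc}\Psi(r)\Big|\Big].
\end{equation}

\subsection{Reduction to the transfer matrix}

Fix $r_0\in\Bc$, and write its factorisation (\ref{eq:factor}) as $\gamma_{r_0}=\sigma v_0\sigma'^{-1}$. For $r\in\Bc$, set $w_r:=v_rv_0^{-1}\in\Gamma$. Then
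$$\gamma_r\gamma_{r_0}^{-1}=\big(\sigma_{s(r)}\sigma^{-1}\big)\cdot\big(\sigma w_r\sigma^{-1}\big)\cdot\big(\sigma v_0\,\sigma_{s(r^*)}^{-1}\sigma'\,v_0^{-1}\sigma^{-1}\big).$$
All three factors lie in $\Gamma$, since $\Gamma$ is normal in $\SL_2(\Zb)$. Their product sends $r_0$ to $r$. Therefore
$$\Psi(r)=U(s(r))\,\xi^\sigma(w_r)\,V(s(r^*))$$
for two functions $U$, $V$ of modulus one on the states, which depend on the $g_n$.

Form the transfer matrices of $\Bc$ with states $s(r)$, $s(r^*)$ and labels $w_r$. We obtain
\begin{equation}\label{eq:bilinear}
\Big|\sum_{r\in\Bc}\Psi(r)\Big|\le S\,\|\Lc_{\xi^\sigma}\|\le\frac{2Y}K\|\Lc_{\xi^\sigma}\|.
\end{equation}

\subsection{The norm of the transfer matrix}

The random character $\xi^\sigma$ has non-negative expectation by (\ref{eq:pos}), and $\mu(\xi^\sigma)=\mu(\xi)$. By Lemma \ref{lem:geom}, we can apply Lemma \ref{lem:trace} with $A=H^2$ and $\omega(w)=\omega_t(wv_0)$. Using Lemma \ref{lem:heat}, (\ref{eq:prob}) and $S\le Y$, we get
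$$\Eb\big[\|\Lc_{\xi^\sigma}\|\big]\le\Eb\big[\|\Lc_{\xi^\sigma}\|^{2k}\big]^{\frac1{2k}}\ll H^2t^{1/2}e^t\Big(Y^{\frac1{2k}}e^{-\delta t}+Y^{-\frac1{2k}}\Big)$$
for all $k\ge1$, with an implicit constant independent of $k$.

Take $k=\lceil\log Y/(2\delta\log K)\rceil$. Since $K\le Y$ and $\delta\le1/2$, we have $K^{\delta/2}\le Y^{1/(2k)}\le K^\delta$. Moreover, $e^{-\delta t}\le K^{-2\delta}$, $e^t\ll H^2K^2$, and $t^{1/2}\ll HK^{\delta/6}$. Hence
$$\Eb\big[\|\Lc_{\xi^\sigma}\|\big]\ll H^5K^{2-\delta/3}.$$
Combining this with (\ref{eq:B}), (\ref{eq:moment}), (\ref{eq:bilinear}) and $H\ll1/\varepsilon$, we conclude that
$$\varepsilon^6\ll D^9\eta^{-2j}K^{-\delta/3}.$$
This proves Proposition \ref{prop:main} with $\delta_0=\delta/18$. \qed

\begin{thebibliography}{99}

\bibitem{bv} V. Baladi and B. Vall\'ee, Euclidean algorithms are Gaussian, J. Number Theory 110 (2005), 331--386.

\bibitem{bl} Y. Bilu and N. Linial, Lifts, discrepancy and nearly optimal spectral gap, Combinatorica 26 (2006), 495--519.

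\bibitem{bu} P. Buser, Geometry and spectra of compact Riemann surfaces, Progr. Math. 106, Birkh\"auser (1992).

\bibitem{cdt} F. Calegari, V. Dimitrov, and Y. Tang, The unbounded denominators conjecture, J. Amer. Math. Soc. 38 (2025); arXiv:2109.09040.

\bibitem{cn} P. Constantinescu and A. C. Nordentoft, Residual equidistribution of modular symbols and cohomology classes for quotients of hyperbolic $n$-space, Trans. Amer. Math. Soc. 375 (2022), 7001--7034.

\bibitem{hy} W. He and X. Yan, Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values, arXiv:2612.21606.

\bibitem{heil} H. Heilbronn, On the average length of a class of finite continued fractions, in: Number Theory and Analysis, Plenum (1969), 87--96.

\bibitem{kl} T. Kim and J. Lee, Fixed denominator central limit theorems, arXiv:2612.32020.

\bibitem{ls} J. Lee and H.-S. Sun, Dynamics of continued fractions and distribution of modular symbols, arXiv:1902.06277.

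\bibitem{pr} Y. Petridis and M. Risager, Arithmetic statistics of modular symbols, Invent. Math. 212 (2018), 997--1053.

\bibitem{sx} P. Sarnak and X. Xue, Bounds for multiplicities of automorphic representations, Duke Math. J. 64 (1991), 207--227.

\bibitem{se} A. Selberg, On the estimation of Fourier coefficients of modular forms, Proc. Sympos. Pure Math. 8, Amer. Math. Soc. (1965), 1--15.

\bibitem{ve} A. B. Venkov, Spectral theory of automorphic functions and its applications, Kluwer (1990).

\bibitem{wo} K. Wohlfahrt, An extension of F. Klein's level concept, Illinois J. Math. 8 (1964), 529--535.

\end{thebibliography}
\end{document}
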